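\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Central Limit Theorem for Partially Ordered Ambiguous Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for random vectors with ambiguous means and covariances that are indexed by a partial order, such as a lattice or a region of space-time. The limit is the value of a control problem for white noise on the limit of the orders. For total orders this gives the theorems of Chen and Epstein and of Peng. Conversely, the central limits determine the limit of the orders. The backward stochastic differential equation of Chen and Epstein describes the limit if and only if almost all pairs of experiments are comparable.
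\end{abstract}

\section{Introduction}

This paper proves a Central Limit Theorem (CLT) for ambiguous experiments that are only partially ordered. Experiments are ambiguous when their joint law is known only to lie in a set of probability measures. In the CLTs of Peng \cite{peng} and of Chen and Epstein \cite{CE}, they are performed one after another, and the law of each may respond in an unknown way to all earlier outcomes. The ordering gives a law of iterated upper expectations, and through it a limit described by a PDE or a backward stochastic differential equation (BSDE). Spatial, panel and network data have no such ordering. Chen and Epstein note this limitation \cite[Section 2]{CE}, and Ji and Peng \cite{JP} single out the passage from time-indexed to space-indexed families as a challenge for the theory.

In outline, the first main result is as follows. Let $V_n$ be a partially ordered set of $n$ experiments, and let $D(i)=\{j:j\prec i\}$ be the past of $i$. Experiment $i$ produces random vectors $X_i,Y_i$. Its law may depend on the outcomes in $D(i)$, subject to the pair (mean of $X_i$, covariance of $Y_i$) lying in a compact convex set $\Theta$. Let $\cP_n$ be the resulting set of joint laws. For $Q\in\cP_n$ put
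\begin{equation}\label{T}
T_n^Q=\frac1n\sum_{i}X_i+\frac1{\sqrt n}\sum_i\big(Y_i-E_Q[Y_i\mid\G_{D(i)}]\big),
\end{equation}
where $\G_A$ is generated by the outcomes in $A$. Suppose that $V_n$ converges, in the sense of Janson \cite{janson}, to a partially ordered probability space $(S,\nu,\prec)$. Under one condition on $S$, we show that for every bounded continuous $\varphi$,
\begin{equation}\label{CLT0}
\lim_{n\to\infty}\sup_{Q\in\cP_n}E_Q\big[\varphi(T_n^Q)\big]
=\sup_{(b,a)}E\Big[\varphi\Big(\int_S b_t\,\nu(dt)+\int_S a_t^{1/2}B(dt)\Big)\Big].
\end{equation}
Here $B$ is white noise on $S$. The supremum is over $\Theta$-valued fields $(b_t,a_t)$ that depend, at each point $t$, only on the noise in the past of $t$.

For a total order the right side is the BSDE limit of \cite{CE} or the $G$-normal limit of \cite{peng}. If no two experiments are comparable, it is an envelope of normal laws. For a lattice it is defined by a Brownian sheet with ambiguous drift and volatility.

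The second main result is a converse that needs no condition on the orders. If the left side of (\ref{CLT0}) exists for all models and all $\varphi$, then $V_n$ converges, and different limit orders give different central limits. Thus there is an infinite-dimensional family of nonlinear normal laws, of which the sequential law is one member. We also determine how much ordering the theorem of \cite{CE} needs. Its conclusion holds exactly when the fraction of comparable pairs tends to one.

The condition on $S$ is that it be \emph{locally nested}: every set of positive measure contains a positive measure of pairs of points with nested pasts. It holds in all the examples above, for every order on $\R^k$ defined by a solid cone, and for a generic limit order in the sense of Baire. We have not been able to remove it. The condition does not restore dynamic programming, so the backward induction used for sequences is unavailable. Instead we show that the aggregate effect of any $Q\in\cP_n$ is captured by finitely many sampled experiments. Their pasts divide $V_n$ into finitely many blocks, and we rebuild the outcomes block by block from Gaussian variables.

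We turn to earlier work. The sequential theory has been developed much further, for example to bandits \cite{CEZ} and to nearly optimal rates \cite{song}. Its formulation by stochastic control is in \cite{DHP,DNS}. The unordered product model leads to the semi-$G$-normal CLT of \cite{LKY}, and a different cross-sectional model, based on belief functions, is treated in \cite{EKS}. Spatial $G$-white noises are constructed in \cite{JP} from their finite-dimensional distributions. Our sets $\cP_n$ are credal networks \cite{cozman}, and their information structure is partially nested in the sense of team theory \cite{HC}. We know of no earlier CLT that describes how the nonlinear limit depends on such a structure. Graph limits index CLTs in noncommutative probability \cite{CSY}, and values of decentralized control problems on sparse graphs \cite{JNT}. Our converse uses an idea of Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV}, that ground state energies determine a graph limit.

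Section \ref{s-prim} sets out the model and Section \ref{s-ex} gives examples. The two main theorems and an application are in Section \ref{s-main}. Section \ref{s-disc} characterizes the BSDE and normal limits. The main proofs are in Section \ref{s-proofs}, and the remaining ones are in an appendix.

\section{Primitives and assumptions}\label{s-prim}

For each $n$, possibly along a subsequence, $V_n$ is a set of $n$ experiments with a strict partial order $\prec$. A \emph{down-set} is a set that contains the past of each of its elements. A \emph{listing} is a total order that extends $\prec$. Any down-set can be listed first.

Experiment $i$ has an outcome $\omega_i$ in a standard Borel space $\Omega_i$, and $X_i,Y_i:\Omega_i\to\R^d$ are Borel. Its possible laws form a set $\mathcal K_i$ of probability kernels from $\prod_{j\prec i}\Omega_j$ to $\Omega_i$. All of these may depend on $n$. Define
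\[
\cP_n=\Big\{Q(d\omega)=\prod_{i\in V_n}q_i(d\omega_i\mid\omega_{D(i)})\ :\ q_i\in\mathcal K_i\Big\}.
\]
Under every listing, the conditional law of $\omega_i$ given all earlier outcomes is $q_i$. Therefore
\[
\xi_i=Y_i-E_Q[Y_i\mid\G_{D(i)}]
\]
is a martingale difference sequence under every listing.

The \emph{moments} of a kernel $q\in\mathcal K_i$ are $\theta(q)=(E_q[X_i],\operatorname{Cov}_q(Y_i))$, a function of $\omega_{D(i)}$. Let $\Theta$ be a compact convex set of pairs $(b,a)$, with $b\in\R^d$ and $a$ a positive semidefinite $d\times d$ matrix. We assume the following.

\begin{description}
\item[(A1)] If $q,q'\in\mathcal K_i$ and $A\in\G_{D(i)}$, then $1_Aq+1_{A^c}q'\in\mathcal K_i$.
\item[(A2)] The moments of every $q\in\mathcal K_i$ lie in $\Theta$. For each extreme point $\theta$ of $\Theta$ and each $\varepsilon>0$, some $q\in\mathcal K_i$ has $|\theta(q)-\theta|\le\varepsilon$ everywhere.
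\item[(A3)] $E_Q|X_i|^2$ is bounded uniformly in $n,i,Q$, and for every $\varepsilon>0$,
\begin{equation}\label{lind}
\sup_{Q\in\cP_n}\frac1n\sum_iE_Q\big[|\xi_i|^21_{\{|\xi_i|>\varepsilon\sqrt n\}}\big]\to0 .
\end{equation}
\end{description}

For a total order, (A1) expresses rectangularity. The setting of \cite{CE} is the case $Y_i=X_i/\sigma$ and $\Theta=[\underline\mu,\overline\mu]\times\{1\}$, except that we impose the moment conditions at every history and do not require the measures to be equivalent.

The sequence $(V_n)$ \emph{converges} if, for each $k$, the order induced on $k$ independent uniform points of $V_n$ converges in distribution. The family of limiting distributions is its \emph{poset limit} \cite{BG,janson}. A \emph{causal space} $(S,\nu,\prec)$ is an atomless standard Borel probability space with a Borel strict partial order. We write $V_n\to S$ if the limiting distributions are those obtained by sampling from $\nu$.

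Put $D(t)=\{s\in S:s\prec t\}$, and write $s\sqsubseteq t$ if $\nu(D(s)\setminus D(t))=0$. This relation is reflexive and transitive, and $s\prec t$ implies $s\sqsubseteq t$. Say that $S$ is \emph{locally nested} if
\begin{equation}\label{N}
\nu(A)>0\quad\Longrightarrow\quad(\nu\otimes\nu)\{(s,t)\in A^2:s\sqsubseteq t\}>0 .
\end{equation}

It remains to define the limit. Let $B$ be $\R^d$-valued Gaussian white noise with intensity $\nu$. A \emph{control} is a jointly measurable $\Theta$-valued field $\theta_t=(b_t,a_t)$ such that, for almost every $t$, $\theta_t$ is almost surely a function of $(B(A):A\subset D(t))$.

For sets $R',R$ of positive measure, write $R'\prec R$ if $s\prec t$ for almost all $(s,t)\in R'\times R$. This is a strict partial order. A control is \emph{simple} if, for some finite partition $\mathcal R$ of $S$ and Borel functions $f_R$,
\[
\theta_t=(b_R,a_R)=f_R\big(B(R'):R'\in\mathcal R,\ R'\prec R\big)\qquad(t\in R\in\mathcal R).
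\]
Null sets are discarded from all partitions of $S$. For a simple control put
\[
T(\theta)=\sum_{R\in\mathcal R}\big(\nu(R)b_R+a_R^{1/2}B(R)\big).
\]
Two simple controls are simple for a common partition. Orthogonality of martingale differences and the inequality $|a^{1/2}-\tilde a^{1/2}|^2\le C|a-\tilde a|$ give
\begin{equation}\label{iso}
E|T(\theta)-T(\tilde\theta)|^2\le C\int E|\theta_t-\tilde\theta_t|\,\nu(dt).
\end{equation}
On a locally nested space simple controls are dense (Lemma \ref{l-dense}). So $T(\theta)$ extends to all controls, and this defines the integrals in (\ref{CLT0}). Set
\[
\mathbb E_{S,\Theta}[\varphi]=\sup_\theta E\big[\varphi(T(\theta))\big].
\]
For bounded continuous $\varphi$ the supremum may be restricted to simple controls.

\section{Example: IID experiments on a partial order}\label{s-ex}

Let all experiments have the same outcome space and the same functions $X,Y$. Fix a set $\mathcal L$ of laws on that space, over which $E|X|^2$ is bounded and $|Y|^2$ is uniformly integrable. Let $\mathcal K_i$ consist of all kernels with values in $\mathcal L$. We call this the \emph{IID model}, since for a total order it is the model of Epstein and Schneider \cite{ES}. It satisfies (A1)--(A3), with $\Theta$ the closed convex hull of the moments of the laws in $\mathcal L$. Here are some orders on which it can be placed.

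\smallskip
\noindent\textbf{Sequences.} Total orders converge to $([0,1],<)$, where $T(\theta)$ is an It\^o integral. Then $\mathbb E_{S,\Theta}[\varphi]$ is the value of a standard control problem. It equals $u(0,0)$, where $u$ is the viscosity solution of
\[
\partial_tu+\max_{(b,a)\in\Theta}\big(b\cdot\nabla u+\tfrac12\tr(a\nabla^2u)\big)=0,\qquad u(1,\cdot)=\varphi .
\]
This is Peng's limit \cite{peng,DHP}. For $\Theta=[\underline\mu,\overline\mu]\times\{1\}$ it is the BSDE value $\mathbb E_{[\underline\mu,\overline\mu]}[\varphi(B_1)]$ of \cite{CE}.

\smallskip
\noindent\textbf{Cross-sections.} If no two experiments are comparable, all pasts are empty. So (\ref{N}) holds and controls are deterministic. With $Z$ standard normal, the limit is $\max_{(b,a)\in\Theta}E[\varphi(b+a^{1/2}Z)]$.

\smallskip
\noindent\textbf{Random fields.} Let $K\subset\R^k$ be a closed convex cone that has nonempty interior and contains no line. Put $s\prec t$ if $t-s\in K\setminus\{0\}$. Place the experiments at points whose empirical distribution converges weakly to a measure $\nu$ with a density. The boundary of $K$ is null, so $V_n\to(\R^k,\nu,\prec)$.

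To check (\ref{N}), shrink $A$ to a bounded set of positive volume on which the density is bounded below. The volume of $A\cap(A+x)$ is continuous in $x$ and positive near $0$, so its integral over $K$ is positive. The light cone gives experiments scattered in space-time. The positive orthant gives the lattice $\{1,\dots,m\}^k$, where $T(\theta)$ is an integral against the Brownian sheet as in \cite{CW}.

\smallskip
\noindent\textbf{Panels and delays.} Finitely many separate time series, in fixed proportions, converge to a disjoint union of intervals, which is locally nested. If each experiment occupies an interval of time, and its past consists of those completed before it starts, then any two pasts are nested.

\section{The main results}\label{s-main}

\subsection{Two theorems}

\begin{thm}\label{t-clt}
Assume (A1)--(A3), and let $V_n$ converge to a locally nested causal space $S$. Then, for every bounded continuous $\varphi:\R^d\to\R$,
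\begin{equation}\label{CLT}
\lim_{n\to\infty}\sup_{Q\in\cP_n}E_Q\big[\varphi(T_n^Q)\big]=\mathbb E_{S,\Theta}[\varphi].
\end{equation}
\end{thm}

The limit depends on the laws only through $\Theta$, and on the orders only through $S$. The covariances may be degenerate, and no continuity is required of the kernels. Changing $o(n^2)$ order relations has no effect on the limit, even though one outcome can alter the laws of all later experiments.

Say that $(V_n)$ \emph{obeys the CLT} if the limit on the left of (\ref{CLT}) exists for every IID model, in every dimension, and for every bounded continuous $\varphi$. The next theorem applies to arbitrary orders.

\begin{thm}\label{t-conv}
(1) Every sequence $(V_n)$ that obeys the CLT converges.

(2) If two sequences obey the CLT with the same limits, for all IID models and all $\varphi$, then they have the same poset limit.
\end{thm}

Together the theorems give an equivalence that refers only to the finite orders.

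\begin{corol}\label{c-iff}
Suppose that for every $\varepsilon>0$ there is $c>0$ such that, for large $n$, every set of at least $\varepsilon n$ experiments contains at least $cn^2$ comparable pairs. Then $(V_n)$ obeys the CLT if and only if it converges. In that case it converges to a locally nested causal space, and (\ref{CLT}) holds.
\end{corol}

\subsection{An application to hypothesis testing}\label{s-test}

Suppose that we observe
\[
O_i=\vartheta+b_i/\sqrt n+\xi_i,\qquad i\in V_n,
\]
where $V_n\to S$ and $S$ is locally nested. Given the past, the error $\xi_i$ has mean zero, variance one and a uniformly bounded third absolute moment. The bias $b_i\in[-\kappa,\kappa]$ may depend on the past in any way. This is an IID model with $X_i=b_i$ and $Y_i=\xi_i$, and $T_n^Q$ equals $\sqrt n(\bar O-\vartheta)$.

Consider the test that rejects $\vartheta=\vartheta_0$ when $\sqrt n|\bar O-\vartheta_0|>c$. Its worst-case size converges to $\mathbb E_{S,\Theta}[1_{\{|x|>c\}}]$, with $\Theta=[-\kappa,\kappa]\times\{1\}$. As $\kappa\to0$, this limit equals
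\begin{equation}\label{size}
2\Phi(-c)+2\kappa\,\Phi'(c)\;P\Big(\nu(D(\tau))>\frac{Z^2}{c^2+Z^2}\Big)+O(\kappa^2).
\end{equation}
Here $\tau\sim\nu$ is independent of the standard normal variable $Z$, and $\Phi$ is the normal distribution function. (See Appendix \ref{a-test}.)

For a $k$-dimensional lattice, $\nu(D(\tau))$ is a product of $k$ independent uniform variables. So the first-order distortion falls strictly with the dimension. For $k=1$ its coefficient is $2c\,\Phi(-c)$, in agreement with the closed form in \cite{CE}. For a cross-section it is zero.

\section{Further discussion}\label{s-disc}

Chen and Epstein observe that their theorem fails for product measures. The next result locates the boundary among all partial orders, with no assumption of convergence or nesting. Let $\rho_n$ be the fraction of pairs in $V_n$ that are comparable.

\begin{thm}\label{t-rho}
Assume (A1)--(A3) with $d=1$ and $\Theta=[\underline\mu,\overline\mu]\times\{1\}$, where $\underline\mu<\overline\mu$. For $\varphi\in C([-\infty,\infty])$ put $\mathbb E_n[\varphi]=\sup_{Q\in\cP_n}E_Q[\varphi(T_n^Q)]$. Then
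\[
\limsup_n\mathbb E_n[\varphi]\le\mathbb E_{[\underline\mu,\overline\mu]}[\varphi(B_1)].
\]
Moreover:

(1) $\mathbb E_n[\varphi]\to\mathbb E_{[\underline\mu,\overline\mu]}[\varphi(B_1)]$ for all $\varphi$ if and only if $\rho_n\to1$.

(2) $\mathbb E_n[\varphi]\to\max_{\underline\mu\le\mu\le\overline\mu}E[\varphi(\mu+Z)]$ for all $\varphi$ if and only if $\rho_n\to0$.
\end{thm}

The proof is in Appendix \ref{a-rho}. Imposing an arbitrary listing on the experiments is therefore always safe. It is conservative for some $\varphi$ unless the true order is almost total.

Theorem \ref{t-clt} covers a residual subset of the compact space of poset limits. To see this, use the kernels $W$ recalled in Section \ref{s-proofs}. For each $\varepsilon>0$,
\[
\inf\Big\{\iint W(s,t)f(s)f(t)\,ds\,dt\ :\ 0\le f\le1,\ \int f\ge\varepsilon\Big\}
\]
is continuous in the cut distance. The limits for which it is positive for every $\varepsilon$ thus form a $G_\delta$ set. They are locally nested causal spaces, by the proof of Corollary \ref{c-iff}. They are dense, since each element of $V_n$ can be replaced by a totally ordered interval of length $1/n$.

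Some convergent sequences are not covered. An example is a two-layer order in which each lower experiment precedes each upper one independently with probability $1/2$. Whether every convergent sequence obeys the CLT remains open.

\section{Main proofs}\label{s-proofs}

We use two results of Janson \cite[Section 1]{janson}.

\begin{description}
\item[(J1)] Every sequence $(V_n)$ has a convergent subsequence. Each poset limit is represented by a Borel \emph{kernel} $W:[0,1]^2\to[0,1]$, such that $\{W>0\}$ is a strict partial order and
\begin{equation}\label{kernel}
W(x,s)>0\text{ and }W(s,t)>0\quad\Longrightarrow\quad W(x,t)=1 .
\end{equation}
The limit is determined by the densities $\int\prod_{i\prec j}W(t_i,t_j)\,dt$ of the finite partial orders. The limit $S$ is represented by $W(s,t)=1_{\{s\prec t\}}$ on $(S,\nu)$.

\item[(J2)] Convergence to the limit represented by $W$ is equivalent to convergence in cut distance. That is, there are couplings $\pi_n(di,ds)$ of the uniform law on $V_n$ with the measure underlying $W$ such that
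\[
\sup_{|f|,|g|\le1}\Big|\iint\big(1_{\{i\prec j\}}-W(s,t)\big)f(i,s)g(j,t)\,d\pi_n\,d\pi_n\Big|\to0 .
\]
\end{description}

We also use the martingale CLT \cite[Corollary 3.1]{HH}. A martingale difference array that satisfies the Lindeberg condition, and whose conditional covariances add up to $\Sigma+o_P(1)$ for a constant matrix $\Sigma$, has sum converging in law to $N(0,\Sigma)$.

\subsection{Lemmas}

In the first three lemmas $S$ is a locally nested causal space. We identify $(S,\nu)$ with the Lebesgue unit interval. The order $\prec$ need not be related to the usual one.

The first lemma is the analogue of a standard fact about graph limits.

\begin{lemma}\label{l-label}
If $V_n\to S$, there are maps $\iota=\iota_n:S\to V_n$, sending the $n$ intervals $((i-1)/n,i/n]$ to distinct experiments, such that
\begin{equation}\label{L1}
\iint\big|1_{\{\iota(s)\prec\iota(t)\}}-1_{\{s\prec t\}}\big|\,ds\,dt\to0 .
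\end{equation}
For every finite partition $\mathcal R$ of $S$ there are partitions $(R^n)_{R\in\mathcal R}$ of $V_n$ with $\iota^{-1}(R^n)\to R$ in measure.
\end{lemma}

\begin{proof}
Let $W(s,t)=1_{\{s\prec t\}}$. We have $|1_{\{i\prec j\}}-W|=(1_{\{i\prec j\}}-W)(1-2W)$. Approximate $1-2W$ in $L^1$ by step functions. Then (J2) shows that $\iint|1_{\{i\prec j\}}-W|\,d\pi_n\,d\pi_n\to0$.

Draw $t_i$ independently from $\pi_n(\cdot\mid i)$, and assign the intervals to the experiments in increasing order of $t_i$. The empirical distribution of the $t_i$ tends to the uniform one in probability. So the largest distance from a $t_i$ to its interval tends to zero in probability. For any continuous $w$, it follows that the expectation of the left side of (\ref{L1}) is at most $2\|W-w\|_1+o(1)$. Hence that expectation tends to zero, and we choose suitable realizations.

For the last claim, assign each interval to the set of $\mathcal R$ that occupies the largest part of it.
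\end{proof}

The next lemma is where (\ref{N}) enters. It gives most points $t$ many \emph{proxies} in a finite sample. These are points that resemble $t$ and whose pasts lie in the past of $t$.

\begin{lemma}\label{l-proxy}
Let $u$ be a Borel map from $S$ to a separable Hilbert space, and let $\varepsilon>0$. Choose a finite partition $\mathcal A$ such that the range of $u$ on each cell has diameter at most $\varepsilon$, except perhaps on one cell of measure at most $\varepsilon^2$. Let $A(t)$ be the cell of $t$. For $s_1,\dots,s_N$ drawn independently from $\nu$, put
\[
H(t)=\{s\in A(t):s\sqsubseteq t\},\qquad J(t)=\{l\le N:s_l\in H(t)\}.
\]
Then $\nu(H(t))>0$ for almost every $t$. For large $N$,
\begin{equation}\label{proxy}
E\int\frac{\nu(dt)}{1\vee|J(t)|}\le\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
The partition exists by separability. Let $A_0$ be the set of points $t$ in a given cell with $\nu(H(t))=0$. The pairs $s\sqsubseteq t$ in $A_0^2$ form a null set, so $\nu(A_0)=0$ by (\ref{N}). Hence $|J(t)|\to\infty$ almost surely for almost every $t$. Dominated convergence gives (\ref{proxy}).
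\end{proof}

\begin{lemma}\label{l-dense}
Simple controls are dense among all controls in $L^2(\nu\otimes P)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l-proxy} to $u(t)=\theta_t\in L^2(P)$. Fix a sample for which $\nu\{J=\emptyset\}\le2\varepsilon^2$ and each $\theta_{s_l}$ is a function of the noise on $D(s_l)$. Replace $\theta_t$ by $\theta_{s_l}$ with $l=\min J(t)$, or by a fixed point of $\Theta$ if $J(t)=\emptyset$. The error is $O(\varepsilon)$.

Next approximate each $\theta_{s_l}$ by its conditional expectation given finitely many variables $B(A)$ with $A\subset D(s_l)$. The result takes values in $\Theta$. It is simple for the partition generated by these sets $A$ and the level sets of $J$.
\end{proof}

The last lemma lets us generate the outcomes in a block from a Gaussian variable that approximates their sum.

\begin{lemma}\label{l-regen}
Fix $k$. For each $n$, let $z$ and $w$ be random elements of standard Borel spaces. Let $\hat g(z,w)\in\R^k$ be a sum of martingale differences, for a filtration in which $z$ is known at the start. Suppose that their conditional covariances add up to the identity. Suppose also that they satisfy the Lindeberg condition, apart from a last increment that is conditionally Gaussian.

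Let $g$ be standard normal and $U$ uniform, with $z,g,U$ independent. Then there are Borel maps $\Psi_n$ such that $(z,\Psi_n(z,g,U))$ has the law of $(z,w)$, and
\[
\hat g\big(z,\Psi_n(z,g,U)\big)-g\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Split the Gaussian increment into $n$ conditionally independent parts with equal covariances, so that the Lindeberg condition holds throughout. Choose $\varepsilon_n\to0$ slowly. Then, for $z$ in a set of probability tending to one, the Lindeberg sum at level $\varepsilon_n$, conditional on $z$, is at most $\varepsilon_n$. The martingale CLT applies along every sequence of such values of $z$. So the transport distance, with cost $1\wedge|x-y|$, between the conditional law of $\hat g$ and the standard normal law tends to zero in probability.

Optimal couplings can be chosen measurably in $z$ \cite[Corollary 5.22]{villani}. Extend them to joint laws of $(w,g)$, using the conditional law of $w$ given $(z,\hat g)$. Under these laws $g$ is standard normal for every $z$. Finally, the conditional law of $w$ given $(z,g)$, like any kernel into a standard Borel space, is the law of a Borel function of $(z,g,U)$.
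\end{proof}

\subsection{Proof of Theorem \ref{t-clt}}\label{s-pf1}

The second moments of $T_n^Q$ and $T(\theta)$ are uniformly bounded. So it is enough to consider bounded Lipschitz $\varphi$.

We prove the upper bound in a slightly more general form. An \emph{array} on $V_n$ consists of
\begin{itemize}
\item a product $Q$ of kernels, as in Section \ref{s-prim};
\item $\G_{D(i)}$-measurable variables $\theta_i=(b_i,a_i)\in\Theta$;
\item $\G_{D(i)\cup\{i\}}$-measurable variables $\xi_i$ with mean zero and covariance $a_i$ given $\G_{D(i)}$.
\end{itemize}
Put $T=n^{-1}\sum b_i+n^{-1/2}\sum\xi_i$. Each $Q\in\cP_n$ defines an array, and by (A3) we have $T_n^Q-T=O(n^{-1/2})$ in $L^2$, uniformly in $Q$.

\begin{prop}\label{p-upper}
Let $V_n$ converge to a locally nested space $S$. For every sequence of arrays that satisfies the Lindeberg condition as in (\ref{lind}),
\[
\limsup_nE[\varphi(T)]\le\mathbb E_{S,\Theta}[\varphi].
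\]
\end{prop}

\begin{proof}
Pass to a subsequence that attains the upper limit. We may pass to further subsequences freely. By (\ref{L1}) we may assume that
\begin{equation}\label{pasts}
\iota^{-1}\big(D(\iota(s))\big)\to D(s)\ \text{ in measure, for almost every }s .
\end{equation}
Fix $\varepsilon,\delta\in(0,1)$. In this proof constants $C$ depend only on $d$, $\Theta$ and $\varphi$, and $\|\cdot\|$ is the norm of $L^2(Q)$.

\medskip
\noindent\textbf{Step 1: A limit for local averages.} The functions $G_n(s,t)=E\langle\theta_{\iota(s)},\theta_{\iota(t)}\rangle$ are uniformly bounded. Along a subsequence they converge weak-$*$ in $L^\infty(S^2)$ to some $G$. The form $\iint f(s)f(t)G(s,t)$ on $L^1(\nu)$ is nonnegative and at most $C\|f\|_1^2$. It defines a separable Hilbert space $\mathcal H$ and a bounded operator $L^1(\nu)\to\mathcal H$. Every such operator has the form $f\mapsto\int fu\,d\nu$ for a bounded Borel map $u:S\to\mathcal H$. Thus
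\[
\lim_n\Big\|\int f(t)\,\theta_{\iota(t)}\,\nu(dt)\Big\|=\Big|\int fu\,d\nu\Big|_{\mathcal H}\qquad(f\in L^1(\nu)).
\]
Apply Lemma \ref{l-proxy} to $u$. Write $\bar\theta(A)$ for the average of $\theta_{\iota(t)}$ over $t\in A$. If $A$ and $A'$ have positive measure and lie in the same nonexceptional cell of $\mathcal A$, then
\begin{equation}\label{flat}
\lim_n\|\bar\theta(A)-\bar\theta(A')\|\le\varepsilon .
\end{equation}

\noindent\textbf{Step 2: Proxies.} Let $\hat\theta_t$ be the average of $\theta_{\iota(s_l)}$ over $l\in J(t)$, or a fixed point of $\Theta$ if $J(t)=\emptyset$. Given $J(t)$, the points $s_l$ with $l\in J(t)$ are independent with law $\nu(\cdot\mid H(t))$. By (\ref{proxy}), the mean over the sample of $\int\|\hat\theta_t-\bar\theta(H(t))\|^2d\nu$ is therefore at most $C\varepsilon^2$, for every $n$.

By (\ref{flat}) and dominated convergence, a bound of the same form holds for large $n$ with $A(t)$ in place of $H(t)$. By Fatou's lemma we can fix a sample whose points satisfy (\ref{pasts}), and a subsequence, along which
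\[
\int\|\hat\theta_t-\bar\theta(A(t))\|^2\,\nu(dt)\le C\varepsilon^2 .
\]
Let $\mathcal R$ be the partition generated by $\mathcal A$, the level sets of $J$, and the sets $D(s_l)$. On a cell $R$, the set $J(t)$ and the variable $\hat\theta_t$ do not depend on $t$. Denote them by $J(R)$ and $\hat\theta_R=(\hat b_R,\hat a_R)$. Using (\ref{flat}) again, for large $n$,
\begin{equation}\label{close}
\sum_{R\in\mathcal R}\nu(R)\,\|\hat\theta_R-\bar\theta(R)\|^2\le C\varepsilon^2 .
\end{equation}

\noindent\textbf{Step 3: Blocks.} For $l\le N$ define the down-set
\[
D_l=\bigcup_{l':\,s_{l'}\sqsubseteq s_l}D(\iota(s_{l'}))\subset V_n .
\]
By (\ref{pasts}), $\iota^{-1}(D_l)\to D(s_l)$ in measure. Also $s_l\sqsubseteq s_{l'}$ implies $D_l\subset D_{l'}$. Put
\[
\alpha(i)=\{l:i\in D_l\},\qquad\alpha(R)=\{l:R\subset D(s_l)\},\qquad I_\alpha=\{i:\alpha(i)=\alpha\}.
\]
Call the sets $I_\alpha$ \emph{blocks}. If $j\prec i$, then $\alpha(j)\supset\alpha(i)$. So $V_n$ can be listed block by block, in decreasing order of $|\alpha|$. Let $z_\alpha$ denote the outcomes in the blocks $I_\beta$ with $\beta\supsetneq\alpha$. The conditional law of the outcomes in $I_\alpha$, given all earlier blocks, depends only on $z_\alpha$.

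We claim that
\begin{equation}\label{claim}
l\in J(R)\text{ and }i\in D_l\quad\Longrightarrow\quad\alpha(i)\supsetneq\alpha(R).
\end{equation}
Let $l'\in\alpha(R)$ and $t\in R$. Then $s_l\sqsubseteq t\prec s_{l'}$, so $D_l\subset D_{l'}$ and $l'\in\alpha(i)$. The inclusion is strict because $l\in\alpha(i)$ and $l\notin\alpha(R)$. Indeed, $l\in\alpha(R)$ would give $R\prec R$. This proves (\ref{claim}). In particular, $\hat\theta_R$ is a function of $z_{\alpha(R)}$.

Take the sets $R^n$ of Lemma \ref{l-label} and intersect each with $I_{\alpha(R)}$, keeping the name $R^n$. This removes $o(n)$ experiments, whose contribution to $T$ tends to zero in $L^2$. Inequality (\ref{close}) still holds if $\bar\theta(R)$ now denotes the average $(\bar b_R,\bar a_R)$ of the $\theta_i$ over $R^n$.

\medskip
\noindent\textbf{Step 4: Fixing the covariances.} We use the familiar device of stopping a martingale and completing it with a Gaussian term. Put $\Sigma_R=|R^n|(\hat a_R+\delta I)$. For $i\in R^n$, let $\chi_i=1$ if the sum of the $a_j$, over the $j\in R^n$ listed up to and including $i$, is at most $\Sigma_R$ in the matrix order. Otherwise let $\chi_i=0$. The $\chi_i$ are predictable, and
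\[
\Delta_R=\Sigma_R-\sum_{i\in R^n}\chi_ia_i\ge0 .
\]
Adjoin an independent standard normal vector $\zeta_R$ at the end of the block $I_{\alpha(R)}$, and set
\[
\hat g_R=\Sigma_R^{-1/2}\Big(\sum_{i\in R^n}\chi_i\xi_i+\Delta_R^{1/2}\zeta_R\Big).
\]
On the event $|\bar a_R-\hat a_R|\le\delta$, all $\chi_i$ with $i\in R^n$ equal one, and $\Delta_R\le2\delta|R^n|I$. Orthogonality, (\ref{close}) and Chebyshev's inequality give, for large $n$,
\begin{align}
\frac1nE\Big|\sum_R\Big(\sum_{i\in R^n}\xi_i-\Sigma_R^{1/2}\hat g_R\Big)\Big|^2
&=\frac1n\sum_RE\Big[\sum_{i\in R^n}(1-\chi_i)\tr a_i+\tr\Delta_R\Big]\notag\\
&\le C(\delta+\varepsilon^2/\delta^2).\label{pad}
\end{align}

\noindent\textbf{Step 5: Rebuilding the outcomes.} Fix a block $I_\alpha$. Let $w$ consist of its outcomes and its vectors $\zeta_R$, and let $\hat g=(\hat g_R:\alpha(R)=\alpha)$. The matrices $\Sigma_R$ involved are functions of $z_\alpha$, and $\Sigma_R\ge\delta|R^n|I$. So Lemma \ref{l-regen} applies with $z=z_\alpha$. (If there is no such $R$, then $\hat g$ is empty and only $U$ is used.)

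Take independent standard normal vectors $g_R$ and independent uniform variables $U_\alpha$. Generate the blocks in order by the maps of Lemma \ref{l-regen}. The outcomes and the $\zeta_R$ have their original joint law, and $\hat g_R-g_R\to0$ in probability. By (\ref{close}) and (\ref{pad}),
\begin{equation}\label{final}
T=\sum_R\Big(\nu(R)\hat b_R+\hat a_R^{1/2}\sqrt{\nu(R)}\,g_R\Big)+e_n+o_P(1),
\qquad\|e_n\|\le C\big(\sqrt\delta+\varepsilon/\delta\big).
\end{equation}
Here we have replaced $(\hat a_R+\delta I)^{1/2}$ by $\hat a_R^{1/2}$. The resulting errors are orthogonal, and their sum has second moment at most $d\delta$.

Now condition on all the $U_\alpha$. The outcomes in a block $I_\beta$ become functions of the $g_{R'}$ with $\alpha(R')\supset\beta$. So the outcomes in $D_l$ are functions of the $g_{R'}$ with $R'\subset D(s_l)$. If $l\in J(R)$, each such $R'$ satisfies $R'\prec R$. Setting $B(R)=\sqrt{\nu(R)}\,g_R$, we see that $(\hat\theta_R)$ is a simple control, and that the sum in (\ref{final}) is $T(\hat\theta)$. Therefore
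\[
\limsup_nE[\varphi(T)]\le\mathbb E_{S,\Theta}[\varphi]+C\big(\sqrt\delta+\varepsilon/\delta\big).
\]
Let $\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

\noindent\textbf{The lower bound.} Fix a simple control $\theta$, with partition $\mathcal R$ and functions $f_R$. By (\ref{iso}) we may assume that the $f_R$ are Lipschitz and take values in the convex hull of finitely many extreme points $\theta^1,\dots,\theta^L$ of $\Theta$. By (A2), choose $q_i^l\in\mathcal K_i$ with moments within $1/n$ of $\theta^l$. Take the partitions $(R^n)$ of Lemma \ref{l-label}, and fix $\delta>0$.

Attach to each experiment an independent uniform variable $U_i$ and an independent standard normal vector $\zeta_i$. We define the outcomes and auxiliary vectors $\eta_i$ recursively, writing $\eta(A)=n^{-1/2}\sum_{j\in A}\eta_j$. For $i\in R^n$ put
\[
\hat\theta_i=(\hat b_i,\hat a_i)=f_R\big(\eta(R'^{\,n}\cap D(i)):R'\prec R\big).
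\]
Write $\hat\theta_i$ as a convex combination of the $\theta^l$, with Borel weights. Use $U_i$ to draw $l$ with these weights, and draw $\omega_i$ from $q_i^l$. Let $\xi_i$ be $Y_i$ minus its mean under that kernel, and set
\[
\sigma_i=(\hat a_i+\delta I)^{1/2},\qquad\eta_i=\sigma_i^{-1}\big(\xi_i+\sqrt\delta\,\zeta_i\big).
\]
Given all the $U_j$ and $\zeta_j$, the index $l$ is a function of $\omega_{D(i)}$, by transitivity. By (A1), the conditional law of the outcomes is then some $Q\in\cP_n$, and
\[
\tilde T=\frac1n\sum X_i+\frac1{\sqrt n}\sum\xi_i
\]
equals $T_n^Q$. So $E[\varphi(\tilde T)]\le\sup_QE_Q[\varphi(T_n^Q)]$, and the bounds in (A3) hold for the mixture.

Given everything listed before $i$, the mean of $X_i$ is $\hat b_i+O(1/n)$, and $\eta_i$ has mean zero and covariance $I+O(1/n)$. By the martingale CLT, $(\eta(R^n))_R$ converges in law to $(B(R))_R$. Put
\[
\theta_R^*=(b_R^*,a_R^*)=f_R\big(\eta(R'^{\,n}):R'\prec R\big),\qquad
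r_i=\frac1n\sum_{R'\prec R}|R'^{\,n}\setminus D(i)|\quad(i\in R^n).
\]
Orthogonality gives $E|\hat\theta_i-\theta^*_R|^2=O(r_i)$. By (\ref{L1}), there are $\varepsilon_n\to0$ such that $r_i\le\varepsilon_n$ for all but $\varepsilon_nn$ experiments.

Fix a listing, and let $i_R$ be the first experiment in $R^n$ with $r_i\le\varepsilon_n$. Only $o(n)$ experiments of $R^n$ come before it, and they contribute $o(1)$ in $L^2$. For the others, $(\sigma_i-\sigma_{i_R})\eta_i$ are martingale differences. Hence
\[
\frac1{\sqrt n}\sum_{i\in R^n}\sigma_i\eta_i=\sigma_{i_R}\eta(R^n)+o_P(1)=(a^*_R+\delta I)^{1/2}\eta(R^n)+o_P(1),
\]
and so
\[
\tilde T+\sqrt{\frac\delta n}\sum_i\zeta_i=\sum_R\Big(\nu(R)b_R^*+(a_R^*+\delta I)^{1/2}\eta(R^n)\Big)+o_P(1).
\]
The right side converges in law to a variable within $\sqrt{d\delta}$ of $T(\theta)$ in $L^2$. Thus
\[
\liminf_nE[\varphi(\tilde T)]\ge E[\varphi(T(\theta))]-2\sqrt{d\delta}\,\operatorname{Lip}(\varphi).
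\]
Let $\delta\to0$ and take the supremum over $\theta$. \qed

\subsection{Proof of Theorem \ref{t-conv}}

By the compactness in (J1), part (1) follows from part (2) applied to subsequences. For the same reason it suffices to prove (2) for two convergent sequences. Let $W$ and $W'$ be their kernels.

Fix a matrix $\Gamma\in[0,1]^{k\times k}$, a probability vector $m\in\R^k$, and $\lambda>0$. For an order $V$ with $n$ elements define
\[
\Lambda(V)=\max_{c:V\to\{1,\dots,k\}}\Big\{\frac1{n^2}\sum_{j\prec i}\Gamma_{c_jc_i}-\lambda\sum_{a=1}^k\Big|\frac{\#\{i:c_i=a\}}n-m_a\Big|\Big\}.
\]

\noindent\textbf{Step 1: $\Lambda$ is a uniform limit of upper expectations.} Fix an integer $p$. Let an outcome be a triple $(c,v,y)$. Here $c\le k$ is a color, $v=(v_1,\dots,v_k)$ consists of vectors in the unit ball of $\R^p$, and $y\in\{\pm p^{-1/2}\}^p$. Let $\mathcal L$ consist of the laws under which $(c,v)$ is constant and $y$ is uniform. Under every $Q$, the pair $(c_i,v_i)$ is then almost surely $\G_{D(i)}$-measurable.

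Let $Y$ be the vector $y$ placed in the $c$th of $k$ copies of $\R^p$. In separate coordinates, let $X$ record the vectors $\Gamma_{ac}v_a$, the number $\sum_a\Gamma_{ac}|v_a|^2$, and the indicators of the color. With $M_a=n^{-1/2}\sum_{j:c_j=a}y_j$, the quantity
\[
\frac1n\sum_{i,a}\Gamma_{ac_i}\big(2v_{ia}\cdot M_a-|v_{ia}|^2\big)-\lambda\sum_a\Big|\frac{\#\{i:c_i=a\}}n-m_a\Big|
\]
is $\varphi(T_n^Q)$ for a continuous function $\varphi$ that does not depend on $V$.

Listing $D(i)$ first shows that
\[
M_{ia}:=E_Q[M_a\mid\G_{D(i)}]=n^{-1/2}\sum_{j\prec i,\ c_j=a}y_j .
\]
So in computing $E_Q[\varphi(T_n^Q)]$ we may replace $M_a$ by $M_{ia}$ in the $i$th term. Let $N_{ia}=n^{-1}\#\{j\prec i:c_j=a\}$. Then $|M_{ia}|^2-N_{ia}$ is a sum of at most $n$ martingale differences, each of variance at most $4/(pn)$. Hence
\[
E_Q\big||M_{ia}|^2-N_{ia}\big|\le2/\sqrt p .
\]
Since $2v\cdot M-|v|^2\le|M|^2$, we get $E_Q[\varphi(T_n^Q)]\le\Lambda(V)+2k/\sqrt p$ for every $Q$.

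In the other direction, use an optimal coloring, and let $v_{ia}$ be the point of the unit ball nearest to $M_{ia}$. Then
\[
2v_{ia}\cdot M_{ia}-|v_{ia}|^2=|M_{ia}|^2-\big((|M_{ia}|-1)^+\big)^2\ge N_{ia}-2\big||M_{ia}|^2-N_{ia}\big|,
\]
because $N_{ia}\le1$. Therefore, for every $V$,
\[
\Big|\sup_QE_Q[\varphi(T_n^Q)]-\Lambda(V)\Big|\le4k/\sqrt p .
\]
The variables $\varphi(T_n^Q)$ are uniformly bounded in $L^2$, so $\varphi$ can be truncated with uniformly small error. As $p$ is arbitrary, $\Lambda$ has the same limit along the two sequences.

\medskip
\noindent\textbf{Step 2: These limits determine the poset limit.} We follow the approach of \cite{BCLSV} for graphs. A \emph{fractional coloring} is a measurable map $f$ into the probability vectors in $\R^k$. Put
\[
\Lambda(W)=\sup_f\Big\{\sum_{a,b}\Gamma_{ab}\iint W(s,t)f_a(s)f_b(t)\,ds\,dt-\lambda\Big|\int f-m\Big|_1\Big\}.
\]
Conditional expectation under the couplings of (J2) carries fractional colorings between $V_n$ and $[0,1]$, in both directions. It preserves $\int f$ and changes the first term by $o(1)$. On $V_n$, independent rounding turns a fractional coloring into a coloring at an expected cost of $O(n^{-1/2})$. So $\Lambda(V_n)\to\Lambda(W)$. By Step 1, $\Lambda(W)=\Lambda(W')$ for all $\Gamma,m,\lambda$.

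By symmetry assume $\|W'\|_2\le\|W\|_2$, and fix $\varepsilon\in(0,1)$. Partition $[0,1]$ into sets of measures $m_a$, and let $\Gamma_{ab}$ be the averages of $W$ over their products. Put $w^2=\sum\Gamma_{ab}^2m_am_b$. Choose the partition so fine that $\|W\|_2^2-w^2\le\varepsilon$. Then $W$ is within $\sqrt\varepsilon$ in $L^2$ of the step function defined by $\Gamma$.

Take $\lambda=1/\varepsilon$. Since $\Lambda(W')=\Lambda(W)\ge w^2$, there is an $f$, with $m'=\int f$, such that
\[
\sum_{a,b}\Gamma_{ab}\iint W'f_af_b\ge w^2-\varepsilon,\qquad|m'-m|_1\le2\varepsilon .
\]
Expanding the square gives
\[
\sum_{a,b}\iint(W'-\Gamma_{ab})^2f_af_b\le(w^2+\varepsilon)-2(w^2-\varepsilon)+(w^2+4\varepsilon)=7\varepsilon .
\]
Fix a finite partial order. Replacing one factor at a time shows that its densities in $W$ and in $W'$ are both within $O(\sqrt\varepsilon)$ of $\sum_c\prod_im_{c_i}\prod_{i\prec j}\Gamma_{c_ic_j}$. The constant depends only on the fixed order. Hence the two densities are equal, and the poset limits coincide. \qed

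\subsection{Proof of Corollary \ref{c-iff}}

Necessity is Theorem \ref{t-conv}. For sufficiency, let $V_n$ converge, with kernel $W$, and let $A\subset[0,1]$ have measure $2\varepsilon>0$. We have $\pi_n(A\mid i)\ge\varepsilon$ for at least $\varepsilon n$ experiments. The hypothesis and (J2) then give $\iint_{A^2}W>0$.

Fix $\delta>0$. Partition $[0,1]$ into countably many sets, on each of which $t\mapsto W(\cdot,t)$ has range of diameter at most $\delta$ in $L^1$. As in Lemma \ref{l-proxy}, for almost every $t$ there is an $s$ in the same set with $W(s,t)>0$. By (\ref{kernel}), $W(x,s)=0$ wherever $W(x,t)<1$. So
\[
\int W(x,t)1_{\{W(x,t)<1\}}\,dx\le\delta .
\]
Since $\delta$ is arbitrary, $W$ is almost everywhere the indicator of the order $\{W>0\}$. This causal space is locally nested, because $s\prec t$ implies $s\sqsubseteq t$. Now apply Theorem \ref{t-clt}. \qed

\appendix
\section{Supplementary Appendix}

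\subsection{Proof of Theorem \ref{t-rho}}\label{a-rho}

An array on $V_n$ is also an array on any listing of $V_n$. So Proposition \ref{p-upper} gives the inequality. If $\rho_n\to1$ or $\rho_n\to0$, then $V_n$ converges to the total order or to the empty order respectively. Theorem \ref{t-clt} then gives sufficiency in (1) and (2).

For necessity, translate so that the interval of means is $[-\kappa,\kappa]$. Write $\xi(A)=n^{-1/2}\sum_{i\in A}\xi_i$. Along any sequence of measures, $\xi(V_n)$ has second moment one and converges in law to $Z$. So $T^2$ is uniformly integrable. By truncation, the assumed limits and Proposition \ref{p-upper} extend to $\varphi(x)=-x^2$.

\smallskip
(1) Let $v=\inf_\theta E[T(\theta)^2]$ for the total order. By assumption there are measures in $\cP_n$ with $E[T^2]\to v$. Fix a listing, let $L(i)$ be the set of experiments listed before $i$, and put
\[
m_i=E[T\mid\G_{L(i)}],\qquad F_n=\frac1n\sum_iE\big[b_im_i+\kappa|m_i|\big]\ge0 .
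\]
For $h\in(0,1)$, replace $b_i$ by $(1-h)b_i-h\kappa\sgn m_i$, keeping the measure and the $\xi_i$. This is an array on the listing. Its statistic has second moment at most $E[T^2]-2hF_n+4\kappa^2h^2$. By Proposition \ref{p-upper}, $\limsup F_n\le2\kappa^2h$. Hence $F_n\to0$.

Let $e_i=1$ if $b_i\ge0$, and $e_i=-1$ otherwise. Since $|m_i-\xi(L(i))|\le\kappa$,
\[
b_im_i+\kappa|m_i|\ge\kappa(e_im_i)^+\ge\kappa\big(e_i\xi(L(i))-\kappa\big)^+ .
\]
Suppose that $\rho_n\not\to1$. Then, for some $c>0$ and along a subsequence, at least $cn$ experiments have $|L(i)\setminus D(i)|\ge cn$. Consider such an $i$. By Chebyshev's inequality, $|\xi(D(i))|\le2$ with probability at least $3/4$. The sign $e_i$ is $\G_{D(i)}$-measurable. List $D(i)$ first and apply the martingale CLT. Given $\G_{D(i)}$, the variable $e_i\xi(L(i)\setminus D(i))$ is asymptotically centered normal with variance at least $c$, uniformly in $i$. Along the subsequence,
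\[
\liminf F_n\ge\tfrac34\,\kappa c\,E\big[(\sqrt c\,Z-2-\kappa)^+\big]>0,
\]
which is a contradiction.

\smallskip
(2) The assumed limit gives $\inf_QE_Q[T^2]\to1$. Suppose that $\rho_n\not\to0$. Then, for some $c>0$ and along a subsequence, at least $cn$ experiments have $|D(i)|\ge cn$. Fix $0<h\le\kappa$. Randomize as in the lower bound of Section \ref{s-pf1}, so that experiment $i$ has conditional mean $-h\sgn\xi(D(i))+O(1/n)$. Then
\[
E[T^2]\le1-\frac{2h}n\sum_iE|\xi(D(i))|+h^2+o(1)\le1-2hc^{3/2}E|Z|+h^2+o(1).
\]
For small $h$ the limit of the right side is less than one, which is a contradiction. \qed

\subsection{Some details for hypothesis testing}\label{a-test}

Take a simple control and put $\tilde B(R)=B(R)+\nu(R)b_R$, so that $T(\theta)=\sum_R\tilde B(R)$. By transitivity, $(B(R'))_{R'\prec R}$ and $(\tilde B(R'))_{R'\prec R}$ determine each other. So $b_R$ is a function $\beta_R$ of $(\tilde B(R'))_{R'\prec R}$, and all Borel functions bounded by $\kappa$ arise in this way. By Girsanov's theorem,
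\[
E[\varphi(T(\theta))]=E[\varphi(B(S))\,\mathcal E],\qquad
\mathcal E=\prod_R\exp\big(\beta_RB(R)-\tfrac12\beta_R^2\nu(R)\big),
\]
where $\beta_R$ is now evaluated at $B$. Since $E[\mathcal E^2]\le e^{\kappa^2}$, we have $P(T(\theta)\in A)\le e^{\kappa^2/2}P(Z\in A)^{1/2}$, uniformly in $\theta$. Hence (\ref{CLT}) extends to $\varphi=1_{\{|x|>c\}}$, by approximation from above and below.

List the cells in an order compatible with $\prec$. Then $\mathcal E$ is the terminal value of a Brownian exponential martingale, and It\^o's isometry gives
\[
E\Big[\Big(\mathcal E-1-\sum_R\beta_RB(R)\Big)^2\Big]\le\kappa^2(e^{\kappa^2}-1).
\]
Let $r_R$ be the total measure of the cells below $R$, and put $h_r(x)=E[\varphi(x+\sqrt{1-r}\,Z)]$. Gaussian integration by parts gives
\[
E\big[\varphi(B(S))\beta_RB(R)\big]=\nu(R)\,E\Big[\beta_R\,h'_{r_R}\Big(\sum_{R'\prec R}B(R')\Big)\Big].
\]
The maximum over $\beta_R$ is $\kappa\nu(R)\psi(r_R)$, where $\psi(r)=E|h_r'(\sqrt r\,Z)|$. Since $h_r'(x)$ has the sign of $x$, a direct calculation gives
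\[
\psi(r)=2\Phi'(c)\,P\big(|Z|<c\sqrt{r/(1-r)}\big).
\]
This function is increasing and extends continuously to $[0,1]$.

We have $r_R\le\nu(D(t))$ for almost every $t\in R$. Apply Lemma \ref{l-proxy} to $u(t)=\nu(D(t))$, and take the partition generated by the sets $D(s_l)$ and the level sets of $J$. For a suitable sample, $r_R\ge\nu(D(t))-\varepsilon$ outside a set of measure $3\varepsilon^2$. So the supremum of $\sum_R\nu(R)\psi(r_R)$ over partitions is $\int\psi(\nu(D(t)))\,\nu(dt)$. This proves (\ref{size}).

\begin{thebibliography}{99}

\bibitem{BCLSV} C. Borgs, J. T. Chayes, L. Lov\'asz, V. T. S\'os and K. Vesztergombi, Convergent sequences of dense graphs II. Multiway cuts and statistical physics, \emph{Ann. of Math.} 176 (2012), 151--219.

\bibitem{BG} G. Brightwell and N. Georgiou, Continuum limits for classical sequential growth models, \emph{Random Structures Algorithms} 36 (2010), 218--250.

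\bibitem{CW} R. Cairoli and J. B. Walsh, Stochastic integrals in the plane, \emph{Acta Math.} 134 (1975), 111--183.

\bibitem{CSY} G. C\'ebron, P. Oliveira Santos and P. Youssef, Graphon-theoretic approach to central limit theorems for $\epsilon$-independence, arXiv:2411.13062.

\bibitem{CE} Z. Chen and L. G. Epstein, A central limit theorem for sets of probability measures, \emph{Stochastic Process. Appl.} 152 (2022), 424--451; arXiv:2006.16875.

\bibitem{CEZ} Z. Chen, L. G. Epstein and G. Zhang, A central limit theorem, loss aversion and multi-armed bandits, \emph{J. Econom. Theory} 209 (2023), 105645.

\bibitem{cozman} F. G. Cozman, Credal networks, \emph{Artificial Intelligence} 120 (2000), 199--233.

\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, \emph{Potential Anal.} 34 (2011), 139--161.

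\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation of $G$-expectations, \emph{Stochastic Process. Appl.} 122 (2012), 664--675.

\bibitem{EKS} L. G. Epstein, H. Kaido and K. Seo, Robust confidence regions for incomplete models, \emph{Econometrica} 84 (2016), 1799--1838.

\bibitem{ES} L. G. Epstein and M. Schneider, IID: independently and indistinguishably distributed, \emph{J. Econom. Theory} 113 (2003), 32--50.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{HC} Y.-C. Ho and K.-C. Chu, Team decision theory and information structures in optimal control problems, Part I, \emph{IEEE Trans. Automat. Control} 17 (1972), 15--22.

\bibitem{janson} S. Janson, Poset limits and exchangeable random posets, \emph{Combinatorica} 31 (2011), 529--563; arXiv:0902.0306.

\bibitem{JP} X. Ji and S. Peng, Spatial and temporal white noises under sublinear $G$-expectation, arXiv:1811.02901.

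\bibitem{JNT} Y. Jiang, E. Neuman and S. Tuschmann, Local-global convergence and optimal control on graphings, arXiv:2612.17380.

\bibitem{LKY} Y. Li, R. Kulperger and H. Yu, Semi-$G$-normal: a hybrid between normal and $G$-normal, arXiv:2104.04910.

\bibitem{peng} S. Peng, A new central limit theorem under sublinear expectations, arXiv:0803.2656.

\bibitem{song} Y. Song, A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem, arXiv:2610.15419.

\bibitem{villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
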